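# A short proof that small deep-water Stokes waves are unstable for every constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao, Hur and Yang proved that small Stokes waves in infinite depth are spectrally unstable for every constant vorticity. They also described the figure eight and the isola responsible for the instability. We give a short proof of all three of their theorems, including the explicit constants. The eigenvalue problem is rewritten as one symmetric scalar equation. Both instabilities then come from one formula for a $2\times2$ Schur complement. The instability proof includes zero vorticity, and every computation can be done by hand.

## 1. Introduction

**Known results.** For irrotational waves, the Benjamin–Feir instability [BF] was proved by Bridges and Mielke [BM] in finite depth and by Nguyen and Strauss [NS] in deep water. Berti, Maspero and Ventura obtained the figure-eight spectrum [BMV1] and the first isola [BMV2].

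For constant vorticity $\omega$ in deep water, Thomas, Kharif and Manna [TKM] predicted that the Benjamin–Feir instability disappears when $\omega>2\sqrt{g/3}$. This was proved by Chen and Nguyen [CN] and independently by Hsiao, Hur and Yang [HHY]. The latter authors also constructed an unstable isola and deduced instability for every $\omega$.

Both proofs use Kato's similarity transformation. In [CN], a $3\times3$ matrix is expanded by computer algebra. The proof in [HHY] uses the Stokes equations to third order, expansions of right and left bases, an exact Jordan chain, a singular conjugation and a block triangularization. It then needs a second Kato reduction for the isola, a sign computation at integer resonances, and the irrotational theorem at $\omega=0$.

**What is new.** The contribution of this paper is a simpler proof of [HHY, Theorems 1.1–1.3], which needs none of the steps just listed. It rests on three observations.

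1. Eliminating the potential gives a symmetric scalar operator whose only singular part is a Fourier multiplier. If the eigenvalue is written as $i\mu\sigma$, where $\mu$ is the Bloch exponent, this operator is analytic at $\mu=0$.
2. At the Benjamin–Feir value of $\sigma$, the zero Fourier mode is nonresonant for every $\omega$. So the figure eight, like the isola, is a resonance of only two modes.
3. In both cases instability is decided by one off-diagonal coefficient. It is given by the same formula (7), which involves a single intermediate mode.

The argument also gives the irrotational figure eight, and it improves the error terms for the isola by one power of the amplitude.

**Borrowed ideas.** The choice of the two resonances is from [HHY]. Scalar operators depending on the eigenvalue were used for solitary waves by Lin [L]. Lyapunov–Schmidt reduction was applied to Stokes waves in [NS], and Weierstrass preparation in [HY]. Dividing the eigenvalue by $\mu$ is standard in modulation theory [BHJ]. One-sided continuation in $\mu$ and the use of parity appear in [BMV1, CN, HHY]. No stability result from these papers is used below.

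## 2. Setting and statements

Let $g>0$ and $\omega\in\mathbb R$, and let $c_0$ be the positive root of $c_0^2=\omega c_0+g$. We choose the unit of time so that $c_0=1$. This replaces $g$, $\omega$ and an eigenvalue $\lambda$ by $g/c_0^2$, $\omega/c_0$ and $\lambda/c_0$. From now on,
$$\omega=1-g,\qquad \kappa:=1+g=2-\omega,$$
and $g\in(0,\infty)$ is the only parameter. In these units,
$$\omega<2\sqrt{g/3}\iff g>\tfrac13,\qquad\qquad \omega>-\sqrt{g/6}\iff g<\tfrac32 .$$

A Stokes wave is a $2\pi$-periodic solution of
$$
\begin{gathered}
c\eta_x+G(\eta)\psi+\omega\eta\eta_x=0,\\
c\psi_x-g\eta-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}+\omega\eta\psi_x+\omega\partial_x^{-1}G(\eta)\psi=0,
\end{gathered}\tag{1}
$$
where $G(\eta)$ is the Dirichlet–Neumann operator. Put $D=-i\partial_x$ and $\mathcal H=-i\operatorname{sgn}D$. Two standard facts are needed to formulate the problem.

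* **The branch** ([BBMM]; [CN, Theorem 1.6]). There is a locally unique branch of solutions with $\eta$ even and $\psi$ odd, parametrized by the coefficient $\epsilon$ of $\cos x$ in $\eta$. It is analytic in $(x,\epsilon)$, and $(\eta,\psi,c)=(\epsilon\cos x,\epsilon\sin x,1)+O(\epsilon^2)$.
* **Conformal coordinates** (see [NS, BMV1]). The conformal map from the lower half-plane to the fluid has boundary values $\phi+iy$, where $y=\eta\circ\phi$ and $\phi=x+\mathcal Hy$. By the implicit function theorem, $\phi-x$ is the unique small odd solution of this equation, and it is analytic in $\epsilon$ with values in $H^4(\mathbb T)$.

Define the real even functions
$$\alpha=\frac{c+\omega\eta-\psi_x}{1+\eta_x^2},\qquad q=\frac{\alpha\circ\phi}{\phi'},\qquad b=\frac{g+q(qy')'}{\phi'} .$$
By uniqueness, replacing $\epsilon$ by $-\epsilon$ translates $q$ and $b$ by $\pi$.

As in [HHY], spectral stability refers to the linearization written in the good unknown and conformal coordinates:
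$$\mathcal A_\epsilon=\begin{pmatrix}\partial_x\circ q&|D|\\-b&q\partial_x+\omega\mathcal H\end{pmatrix}\quad\text{on }L^2(\mathbb R)^2,\text{ with domain }H^1(\mathbb R)^2 .$$
Our $q$ and $b$ are their $\mathtt c+p_\epsilon$ and $g+a_\epsilon$.

For $\mu\in\mathbb R\setminus\mathbb Z$, the Bloch operator $\mathcal L_{\mu,\epsilon}=e^{-i\mu x}\mathcal A_\epsilon e^{i\mu x}$ acts on $L^2(\mathbb T)^2$ with domain $H^1(\mathbb T)^2$. Its spectrum is $1$-periodic in $\mu$. Complex conjugation maps $\mathcal L_{\mu,\epsilon}$ to $\mathcal L_{-\mu,\epsilon}$, so near the origin it suffices to treat $\mu>0$.

All thresholds below may depend on $g$. We write $O_k$ for an analytic function vanishing to order $k$ at the origin of the variables in use.

**Theorem A (instability).** *For every vorticity there is $\epsilon_0>0$ with the following property. If $0<\epsilon<\epsilon_0$, then $\mathcal L_{\mu,\epsilon}$ has an eigenvalue with positive real part for some $\mu\notin\mathbb Z$, and this eigenvalue lies in the spectrum of $\mathcal A_\epsilon$.*

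**Theorem B (figure eight).** *Let $I_{\rm BF}=g(3g-1)(1+g^2)/\kappa^3$. There are $\epsilon_0,\mu_0,r>0$ and real analytic functions of $(\mu,\epsilon)$,*
$$A=O_2,\qquad \Delta=I_{\rm BF}\,\epsilon^2-\frac{4g^4}{\kappa^6}\mu^2+O_3,$$
*such that the following hold for $0<\mu<\mu_0$ and $0<\epsilon<\epsilon_0$.*

*(a) The numbers $\lambda_\pm=i\mu(\kappa^{-1}+A)\pm\frac\mu2\sqrt\Delta$ are eigenvalues of $\mathcal L_{\mu,\epsilon}$.*

*(b) If $g<\frac13$, then $\Delta<0$. If $g>\frac13$, then $\Delta$ has the sign of $\mu_*(\epsilon)-\mu$, where*
$$\mu_*(\epsilon)=\frac{\kappa^3}{2g^2}\sqrt{I_{\rm BF}}\,\epsilon+O(\epsilon^2)\in(0,\mu_0)$$
*is analytic. In this case the branches $\lambda_\pm$, $0\le\mu\le\mu_*$, and their complex conjugates form a figure eight.*

*(c) If $\omega\ne0$, the spectrum in $|\lambda|<r$, counted with algebraic multiplicity, consists of $\lambda_\pm$ and a purely imaginary eigenvalue $\lambda_0=i\mu(\omega^{-1}+O_1)$.*

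For $g<\frac32$, put $s_*=\frac3{4g}$ and $\xi_*=s_*-\frac12>0$, and define
$$I_{\rm high}=\frac{27\omega^6\kappa^2(1+2g)(3-2g)}{4096\,g^4(4-g^2)},\qquad
C_+=\frac{\kappa(1+2g)(3-11g-4g^2-7g^3+g^4)}{32g^2(2+g)},$$
$$C_-=-\frac{\kappa(3-2g)}{64g^2(2-g)}\times\begin{cases}2(1+3g+4g^2-9g^3+3g^4),&g<\frac12,\\ 14-18g-g^2+3g^3,&g>\frac12.\end{cases}$$

**Theorem C (isola).** *Let $g<\frac32$, $\omega\neq0$ and $\xi_*\notin\mathbb Z$, and write $\mu\equiv\xi_*+\delta \pmod 1$. For small $\delta$ and $\epsilon$, the spectrum of $\mathcal L_{\mu,\epsilon}$ in a fixed disc about $is_*$, counted with algebraic multiplicity, consists of $i(s_*+A)\pm\sqrt B$. Here $A$ and $B$ are real analytic functions of $(\delta,\epsilon^2)$, and*
$$A=\frac{4\delta}{4-g^2}+\frac{C_-+C_+}2\epsilon^2+O(\delta^2+\epsilon^4),$$
$$B=I_{\rm high}\epsilon^4-\Big(\frac{2g\delta}{4-g^2}+\frac{C_--C_+}2\epsilon^2\Big)^2+O(|\delta|^3+\epsilon^6).$$
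*For small $\epsilon>0$, the function $B$ is positive for $\delta_-<\delta<\delta_+$, zero at the endpoints, and negative outside, where*
$$\delta_\pm=\frac{4-g^2}{4g}\Big(C_+-C_-\pm2\sqrt{I_{\rm high}}\Big)\epsilon^2+O(\epsilon^4).$$

After restoring units, Theorems A, B and C contain Theorems 1.3, 1.1 and 1.2 of [HHY]. The constants $C_{11},C_{22}$ there are our $C_-,C_+$.

Sections 3–6 prove Theorem A. Section 7 supplies the remaining details of Theorems B and C.

## 3. Three lemmas

### 3.1 The wave

Put $p=q-1$, $h=b-g$ and $a=\kappa\epsilon/2$. We write $\hat f_j$ for the coefficient of $e^{ijx}$ in $f$.

**Lemma 1.** *The wave satisfies the exact identity*
$$q|D|(qy')=(b+\omega q)y'. \tag{2}$$
*Both $p$ and $h$ equal $-2a\cos x+O(\epsilon^2)$. Up to $O(\epsilon^3)$,*
$$\hat p_{\pm2}=\Big(\frac\omega\kappa-\frac\kappa2\Big)a^2,\qquad \hat h_{\pm2}=\Big(\frac{2\omega}\kappa-g\Big)a^2,\qquad \hat h_0=\frac4\kappa a^2,\qquad \hat p_0=\theta a^2,$$
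*for some real constant $\theta$.*

The value of $\theta$ is not needed until Section 7.

*Proof.* Let $X=q\phi'=\alpha\circ\phi$ and $Y=qy'=(\alpha\eta_x)\circ\phi$. We claim that
$$X+\mathcal HY=c+\omega y,\qquad X^2+Y^2+2gy=\text{const},\qquad b\phi'=g+qY'. \tag{3}$$

By the first equation of (1), the gradient of the harmonic extension of $\psi$ equals $(c+\omega\eta-\alpha,-\alpha\eta_x)$ on the surface. Hence $c+\omega y-X+iY$ is the boundary value of a holomorphic function that decays in the lower half-plane. This gives the first identity.

Next let $U=c+\omega\eta-\psi_x$. The first equation of (1) gives
$$G(\eta)\psi+\eta_x\psi_x=-U\eta_x,\qquad \omega\partial_x^{-1}G(\eta)\psi=-\tfrac12(c+\omega\eta)^2+\text{const}.$$
The second equation of (1) therefore says that $U^2/(1+\eta_x^2)+2g\eta$ is constant. This is the second identity. The third is the definition of $b$.

Differentiating the first two identities and using the third gives
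$$X'+|D|Y=\omega y',\qquad \phi'(qX'+by')=0.$$
Eliminating $X'$ proves (2).

To first order, $\phi'=1+\epsilon\cos x$, $X=1-g\epsilon\cos x$ and $Y=-\epsilon\sin x$. Hence $p$ and $h$ both equal $-\kappa\epsilon\cos x$ to first order.

Let a subscript $2$ denote the coefficient of $\epsilon^2\cos2x$, or of $\epsilon^2\sin 2x$ in the case of $Y$. The definitions of $X,Y$ and the first two identities in (3) give
$$X_2=q_2+2y_2-\tfrac\kappa2,\quad Y_2=\tfrac\kappa2-2y_2,\quad X_2-Y_2=\omega y_2,\quad 2X_2+\tfrac{g^2-1}2+2gy_2=0 .$$
Thus $X_2=\frac\kappa2-\kappa y_2$, and then
$$y_2=\frac{\kappa^2}4,\qquad Y_2=-\frac{g\kappa}2,\qquad q_2=X_2+Y_2=\frac{\kappa\omega}2-\frac{\kappa^3}4.$$
The third identity gives $b_2+2gy_2-\frac\kappa2=2Y_2+\frac\kappa2$, so $b_2=\kappa\omega-g\kappa^2/2$. Its mean value gives $\hat h_0=\kappa\epsilon^2+O(\epsilon^3)$. Substituting $\epsilon=2a/\kappa$ finishes the proof. ∎

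### 3.2 A symmetric scalar equation

Let $\xi_j=j+\mu$ and $S_j=\operatorname{sgn}\xi_j$. We identify a sequence indexed by $j\in\mathbb Z$ with the corresponding Fourier multiplier. The equation $\mathcal L_{\mu,\epsilon}(u,v)=is(u,v)$ reads
$$|\xi|v=i(s-\xi q)u,\qquad bu=-i(s+\omega S-q\xi)v .$$
For $\mu\notin\mathbb Z$, the first equation determines $v\in H^1$ from $u\in H^1$. So $is$ is an eigenvalue if and only if the operator
$$F=q|\xi|q-b-\omega q-s(qS+Sq)+\frac{s^2}{|\xi|}+\frac{\omega s}{\xi}\;:\;H^1(\mathbb T)\to L^2(\mathbb T) \tag{4}$$
has a nonzero kernel. For real parameters, the Fourier matrix of $F$ is real and symmetric.

Write $F=d+V$, where $d$ is the value at $\epsilon=0$. Then
$$d_j=\frac{P_j}{|\xi_j|},\qquad P_j=(\xi_j-s)^2-\omega S_j(\xi_j-s)-g|\xi_j|, \tag{5}$$
$$V=p\nu+\nu p+p|\xi|p-h,\qquad \nu_j=S_j(\xi_j-s)-\frac\omega2 . \tag{6}$$

We always take $\mu$ in an open interval containing no integer, so the signs $S_j$ are constant. We *freeze* these signs and read $|\xi_j|$ as $S_j\xi_j$. The formulas then continue to complex $\mu$, including a neighbourhood of an endpoint of the interval. In each application, $s$ and $\mu$ are real polynomials in two parameters, which vary in a complex neighbourhood of a real *base point*.

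**Lemma 2.** *Let $K\subset\mathbb Z$ be finite, and let $\Pi$ be the projection onto the modes in $K$. Suppose that near the base point the $d_j$ with $j\in K$ are holomorphic, and the functions $(1+|j|)/d_j$ with $j\notin K$ are holomorphic and uniformly bounded.*

*Then for small $\epsilon$ there are a symmetric matrix $M=(M_{jk})_{j,k\in K}$ and a map $R:\operatorname{Ran}\Pi\to H^1$, both holomorphic, with the following properties.*

*(i) $M$ is real for real arguments and equals $\operatorname{diag}(d_j)$ at $\epsilon=0$. Wherever $F$ is defined, $FR=M$, and $\Pi:\ker F\to\ker M$ is a bijection with inverse $R$.*

*(ii) If $K=\{\pm1\}$, then $M$ is even in $\epsilon$, and $M=\operatorname{diag}(d_j)+a^2N+O(\epsilon^4)$, where*
$$N_{1,-1}=(\nu_1+\nu_{-1})\Big(\frac\omega\kappa-\frac\kappa2\Big)-\frac{2\omega}\kappa+g+|\xi_0|-\frac{(\nu_1+\nu_0-1)(\nu_{-1}+\nu_0-1)}{d_0}, \tag{7}$$
$$N_{jj}=2\theta\nu_j-\frac4\kappa+\sum_{l=j\pm1}\Big(|\xi_l|-\frac{(\nu_j+\nu_l-1)^2}{d_l}\Big). \tag{8}$$

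*Proof.* Let $\Gamma$ be the multiplier equal to $0$ on $K$ and to $1/d_j$ elsewhere. By hypothesis, $\Gamma:L^2\to H^1$ is holomorphic. Also $V:H^1\to L^2$ is holomorphic and $O(\epsilon)$. Define
$$R=(1+\Gamma V)^{-1}\Pi,\qquad M=d\Pi+\Pi VR=d\Pi+\Pi(V-V\Gamma V+\cdots)\Pi .$$
The series shows that $M$ is symmetric, and real for real arguments. From $R=\Pi-\Gamma VR$ we get $\Pi R=\Pi$ and $FR=M$. If $Fu=0$, then applying $\Gamma$ gives $(1+\Gamma V)u=\Pi u$, so $u=R\Pi u$. This proves (i).

Changing the sign of $\epsilon$ conjugates $V$ by translation by $\pi$. This translation commutes with multipliers and equals $-1$ on both modes $\pm1$. So $M$ is even in $\epsilon$ when $K=\{\pm1\}$.

By (6),
$$V_{jk}=(\nu_j+\nu_k)\hat p_{j-k}-\hat h_{j-k}+\sum_l\hat p_{j-l}|\xi_l|\hat p_{l-k}.$$
Its first-order part is $-a(\nu_j+\nu_k-1)$ if $|j-k|=1$, and zero otherwise. Inserting Lemma 1 into $V-V\Gamma V$ gives (7) and (8). ∎

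### 3.3 Splitting a double zero

**Lemma 3.** *Let $E(z,t_1,t_2)$ be holomorphic near $0$ and real for real arguments. Suppose that*
$$E=(z-A_1(t))^2+B_2(t)+O_3,\qquad B_2(t)=Jt_2^2-(\beta t_1+\gamma t_2)^2,$$
*where $A_1$ is linear, $J,\gamma\in\mathbb R$ and $\beta>0$. Then for small real $t$ the small zeros of $E$ are given by*
$$iz=iA(t)\pm\sqrt{B(t)},$$
*where $A=A_1+O_2$ and $B=B_2+O_3$ are real analytic.*

*If $J<0$, then $B<0$ for small $t\ne0$. If $J>0$ and $t_2>0$ is small, then $B(\cdot,t_2)$ has exactly two zeros in a fixed interval about $0$. They are analytic in $t_2$ and equal $(-\gamma\pm\sqrt J)\,t_2/\beta+O(t_2^2)$. The function $B$ is positive between them and negative outside.*

*Proof.* We have $E(z,0)=z^2+O(z^3)$. The Weierstrass preparation theorem gives
$$E=W\cdot\big((z-A(t))^2+B(t)\big),\qquad W(0)=1,\quad A(0)=B(0)=0.$$
The factorization is unique, so $A$ and $B$ are real for real $t$. Since $E/W=E+O_3$, comparing Taylor coefficients gives the expansions of $A$ and $B$.

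If $J<0$, then $B_2$ is negative definite. Suppose $J>0$. The analytic function $t_2^{-2}B(\tau t_2,t_2)$ equals $J-(\beta\tau+\gamma)^2$ at $t_2=0$, and its two simple zeros persist by the implicit function theorem. Finally, $\partial_{t_1}^2B<0$ near $0$. This excludes further zeros and determines the signs. ∎

## 4. The origin

Freeze the signs for $0<\mu<1$, put $s=\mu\sigma$, and use $(\sigma,\mu)$ as parameters. Formula (5) becomes
$$d_0=\omega\sigma-1+\mu(1-\sigma)^2,\qquad d_{\pm1}=\pm\mu(1-\kappa\sigma)+\frac{\mu^2\sigma(\sigma-\omega)}{1\pm\mu}. \tag{9}$$
For bounded $\sigma$ we also have $d_j=|j|-1+O(\mu)$, uniformly in $j\neq0$. In particular, $F$ is holomorphic at $\mu=0$.

At $(\sigma,\mu)=(1/\kappa,0)$ we have $d_0=-2g/\kappa\ne0$. So Lemma 2 applies there with $K=\{\pm1\}$. It also applies with $K=\{0,\pm1\}$ at $(\sigma,0)$ for any real $\sigma$.

Let $e_\pm=(e^{ix}\pm e^{-ix})/\sqrt2$, and use the inner product in which the $e^{ijx}$ are orthonormal.

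**Lemma 4.** *For both choices of $K$, at $\mu=0$ we have*
$$Me_-=0,\qquad \langle\partial_\mu M\,e_-,e_-\rangle=0.$$
*Consequently $\det M$ is divisible by $\mu^2$.*

*Proof.* By analyticity we may take $\sigma$ and $\epsilon\ne0$ real. At $\mu=0$, formula (4) gives
$$F=q|D|q-b-\omega q+\omega\sigma\Pi_0,\qquad \partial_\mu F=qSq-\sigma(qS+Sq)+\Theta .$$
Here $\Pi_0$ takes the mean value, $\Theta_0=\sigma^2$, and $\Theta_j=\omega\sigma/j$ for $j\ne0$.

By (2), $Fy'=0$. Hence $w=\Pi y'$ satisfies $Mw=0$ and $Rw=y'$. Since $y'=-\epsilon\sin x+O(\epsilon^2)$ is odd, $w$ is a nonzero multiple of $e_-$.

Now differentiate $FRw=Mw$ in $\mu$ and pair with $y'$. As $F$ is symmetric and $Fy'=0$,
$$\langle\partial_\mu M\,w,w\rangle=\langle\partial_\mu F\,y',y'\rangle .$$
The right side vanishes. Indeed, $y'$ and $qy'$ are odd functions, while $S_j$ and $\Theta_j$ are odd in $j\neq0$. So the modes $j$ and $-j$ cancel in each term, and the mode $0$ is absent.

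Thus, in the basis formed by $e_+$, $e_-$ and (if $0\in K$) the constant $1$, the row and column of $e_-$ are divisible by $\mu$. Their common entry is divisible by $\mu^2$. The last claim follows. ∎

**Proof of Theorem B(a), (b).** Take $K=\{\pm1\}$ and $\sigma=1/\kappa+z$. At the base point,
$$\nu_{\pm1}=\frac\kappa2,\qquad \nu_0=-\frac\omega2,\qquad \xi_0=0,\qquad d_0=-\frac{2g}\kappa,\qquad \sigma(\sigma-\omega)=\frac{g^2}{\kappa^2}.$$
So (7) gives
$$n:=N_{1,-1}=1-\frac{\kappa^2}2-\frac{2\omega}\kappa+\frac{\kappa\omega^2}{2g}=\frac{(1-3g)(1+g^2)}{2g\kappa}. \tag{10}$$
Lemma 4 gives $Ne_-=0$. Hence all four entries of $N$ equal $n$ at the base point.

Now use the basis $(e_+,e_-)$. By Lemmas 2 and 4, the off-diagonal entry of $M-M|_{\epsilon=0}$ is divisible by $\mu\epsilon^2$, and its last diagonal entry is divisible by $\mu^2\epsilon^2$. Together with (9), this gives, in the variables $(z,\mu,\epsilon)$,
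$$M=\begin{pmatrix}\dfrac{g^2}{\kappa^2}\mu^2+2na^2+O_3&\mu(-\kappa z+O_2)\\[2mm] \mu(-\kappa z+O_2)&\mu^2\Big(\dfrac{g^2}{\kappa^2}+O_1\Big)\end{pmatrix}.$$
Therefore
$$-\frac{\det M}{\kappa^2\mu^2}=z^2+\frac{I_{\rm BF}}4\epsilon^2-\frac{g^4}{\kappa^6}\mu^2+O_3 .$$
Apply Lemma 3 with $t=(\mu,\epsilon)$ and put $\Delta=4B$. Since $\lambda=i\mu\sigma$, this proves (a), the formula for $\mu_*$, and the sign statements in (b).

Let $g>\frac13$. On $[0,\mu_*]$, the common imaginary part $\mu(\kappa^{-1}+A)$ of $\lambda_\pm$ increases strictly from $0$. The real parts $\pm\frac\mu2\sqrt\Delta$ vanish only at the endpoints. So the two branches form a simple closed curve that meets the real axis only at $0$. Together with its mirror image, it is a figure eight. ∎

## 5. The first nonzero resonance

Let $g<\frac32$ and $\omega\ne0$. Put
$$s=s_*+z,\qquad \mu=\xi_*+1+\delta,$$
with base point $z=\delta=0$. If $\xi_*$ is an integer, we restrict $\delta$ to one side of $0$ and freeze the signs on that side.

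At the base point, $\xi_j-s=j+\frac12$ and $g\xi_j=g(j+\frac12)+\frac34$. So (5) gives
$$P_j=j^2-1\quad\text{if }S_j=1,\qquad\qquad P_j=(j+1)^2+\tfrac12\quad\text{if }S_j=-1 . \tag{11}$$
Since $\xi_{-1}=\xi_*>0$, we have $S_j=1$ for all $j\ge-1$. Thus $P_j$ vanishes exactly for $j=\pm1$.

Near the base point, $P_j$ changes by $O\big((1+|j|)(|z|+|\delta|)\big)$. Hence for $j\ne\pm1$ the functions $1/d_j=|\xi_j|/P_j$ are holomorphic and uniformly $O(1/(1+|j|))$. This remains true if some $\xi_j$ vanishes at the base point. So Lemma 2 applies with $K=\{\pm1\}$.

In the rest of this section, $\xi_j$, $\nu_j$ and $N$ denote values at the base point. We have
$$\xi_{-1}=\frac{3-2g}{4g},\qquad \xi_0=\frac{3+2g}{4g},\qquad \xi_1=\frac{3+6g}{4g},\qquad \nu_j=j+\frac g2\ \text{ if }S_j=1 .$$
Also $1/d_0=-\xi_0$ there. Formula (7) now gives
$$
\begin{aligned}
N_{1,-1}&=g\Big(\frac\omega\kappa-\frac\kappa2\Big)-\frac{2\omega}\kappa+g+\xi_0\big(1+g(g-2)\big)\\
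&=\omega^2\Big(\xi_0-\frac{4+g}{2\kappa}\Big)=\frac{3\omega^3}{4g\kappa}.
\end{aligned}\tag{12}
$$

For $j=\pm1$, formula (5) reads $P_j=2j\delta-(2j+g)z+(\delta-z)^2$. Multiply row $j$ of $M$ by the nonzero constant $-\xi_j/(2j+g)$. In the variables $(z,\delta,\epsilon^2)$, the result is
$$\operatorname{diag}\Big(z-\frac{2j\delta}{2j+g}\Big)-\epsilon^2(C_{jk})+O_2,\qquad C_{jk}:=\frac{\kappa^2\xi_j}{4(2j+g)}N_{jk}. \tag{13}$$
By (12),
$$-C_{1,-1}C_{-1,1}=\frac{\kappa^4\xi_1\xi_{-1}}{16(4-g^2)}N_{1,-1}^2=I_{\rm high}>0 .$$
Put $\ell_\pm=\frac{2\delta}{2\pm g}+C_{\pm1,\pm1}\epsilon^2$. The determinant of (13) is
$$\Big(z-\frac{\ell_-+\ell_+}2\Big)^2+I_{\rm high}\epsilon^4-\Big(\frac{\ell_--\ell_+}2\Big)^2+O_3 .$$

Apply Lemma 3 with $t=(\delta,\epsilon^2)$, $J=I_{\rm high}$ and $\beta=2g/(4-g^2)$. We obtain eigenvalues $i(s_*+A)\pm\sqrt B$ of $\mathcal L_{\mu,\epsilon}$, where
$$A=\frac{\ell_-+\ell_+}2+O_2,\qquad B=B_2(\delta,\epsilon^2)+O_3,\qquad B_2=I_{\rm high}\epsilon^4-\Big(\frac{\ell_--\ell_+}2\Big)^2. \tag{14}$$

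## 6. Proof of Theorem A

If $g>\frac13$, take $\mu=\mu_*(\epsilon)/2$ in Theorem B(a), (b). This case includes $\omega=0$.

If $g\le\frac13$, Section 5 applies. The wave numbers $\xi_{-2},\dots,\xi_2$ that enter (7) and (8) are all positive. So when $\xi_*\in\mathbb Z$, the form $B_2$ does not depend on the side on which the signs were frozen.

Since $I_{\rm high}>0$, the set $\{\tau:B_2(\tau,1)>0\}$ is a nonempty open interval. Choose $\tau\ne0$ in it, put $\delta=\tau\epsilon^2$, and freeze the signs on that side. For small $\epsilon>0$ we have $\mu\notin\mathbb Z$ and
$$B=B_2(\tau,1)\epsilon^4+O(\epsilon^6)>0.$$

In both cases we have found $\mu\notin\mathbb Z$ and $f\neq0$ with $\mathcal L_{\mu,\epsilon}f=\lambda f$ and $\operatorname{Re}\lambda>0$. For small $\rho>0$, set
$$f_\rho(x)=\int_{-\rho}^{\rho}e^{i(\mu+t)x}f(x)\,dt\in H^1(\mathbb R)^2.$$
Then
$$(\mathcal A_\epsilon-\lambda)f_\rho=\int_{-\rho}^{\rho}e^{i(\mu+t)x}(\mathcal L_{\mu+t,\epsilon}-\mathcal L_{\mu,\epsilon})f\,dt .$$
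Since $\mu\notin\mathbb Z$, we have $\|(\mathcal L_{\mu+t,\epsilon}-\mathcal L_{\mu,\epsilon})f\|_{L^2(\mathbb T)}=O(|t|)$. Plancherel's theorem gives $\|(\mathcal A_\epsilon-\lambda)f_\rho\|=O(\rho)\|f_\rho\|$ in $L^2(\mathbb R)^2$. Hence $\lambda$ lies in the spectrum of $\mathcal A_\epsilon$. ∎

## 7. End of the proofs of Theorems B and C

It remains to find $\lambda_0$, to show that there are no other eigenvalues nearby, and to check that $C_{\pm1,\pm1}=C_\pm$.

**The third eigenvalue.** Let $\omega\ne0$. In Section 4, take $K=\{0,\pm1\}$ and the base point $(\sigma,\mu)=(1/\omega,0)$. By Lemma 4, $\mu^{-2}\det M$ is real analytic. By (9), at $\mu=\epsilon=0$ it equals
$$(1-\omega\sigma)(1-\kappa\sigma)^2.$$
Since $\omega\ne\kappa$, the zero $1/\omega$ is simple. It continues to a real zero $\omega^{-1}+O_1$, which gives $\lambda_0$.

**Counting.** With frozen signs, $\mathcal L_{\mu,\epsilon}:H^1\to L^2$ is continuous in $(\mu,\epsilon)$, including at the base value of $\mu$. At $\epsilon=0$ it is a direct sum of $2\times2$ blocks, whose eigenvalues are the numbers $is$ with $P_j(s)=0$. For bounded $s$, the block resolvents are $O(1/|j|)$ as $|j|\to\infty$. So the spectrum is discrete and the resolvent maps $L^2$ boundedly into $H^1$.

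By a Neumann series, the Riesz projection for a small circle about $0$ or $is_*$ is continuous in $(\mu,\epsilon)$. Hence the total multiplicity inside the circle is constant, and the enclosed eigenvalues vary continuously as an unordered tuple [K, Chapter IV, §3].

We compute this multiplicity at the two base points.

* At the origin, $P_j(0)=|j|(|j|-1)$, $P_0(s)=s(s+\omega)$ and $P_{\pm1}(s)=s(s\mp\kappa)$. For $\omega\neq0$ the multiplicity is three.
* At $is_*$, only $j=\pm1$ contribute, by (11), and $\partial_sP_j=-(2j+g)\ne0$. The multiplicity is two.

Where $\Delta\neq0$, respectively $B\ne0$, the eigenvalues already found are distinct. They therefore exhaust the spectrum in the disc. Such parameters are dense, so by continuity the lists are complete, with multiplicity, for all the parameters considered. This proves Theorem B(c) and the count in Theorem C.

**The constants.** In Section 4 we saw that $N_{11}=N_{1,-1}$ at the base point $(\sigma,\mu)=(1/\kappa,0)$. This determines $\theta$. The terms of (7) and (8) that involve the mode $0$ cancel. Also $\xi_2=2$, $d_2=1$ and $\nu_1+\nu_2-1=\kappa$ there. Hence
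$$\theta\kappa-\frac4\kappa+2-\kappa^2=1-\frac{\kappa^2}2-\frac{2\omega}\kappa,\qquad\text{so}\qquad\theta=\frac\kappa2+\frac1\kappa .$$

Return to the base point of Section 5, where $\xi_2=\frac{3+10g}{4g}$ and $\xi_{-2}=\frac{3-6g}{4g}$. The value $g=\frac12$ is excluded, because it gives $\xi_*=1$. By (8) and (11),
$$N_{11}=\theta(2+g)-\frac4\kappa+\xi_0(1+g^2)+\xi_2\Big(1-\frac{(2+g)^2}3\Big)=\frac{3-11g-4g^2-7g^3+g^4}{6g\kappa}.$$
Similarly,
$$N_{-1,-1}=\theta(g-2)-\frac4\kappa+\xi_0\big(1+(2-g)^2\big)+T,$$
where $T$ is the term $l=-2$ of (8). It depends on the sign of $\xi_{-2}$.

* If $g<\frac12$, then $S_{-2}=1$, $\nu_{-2}=\frac g2-2$ and $P_{-2}=3$. Hence
$$T=\xi_{-2}\Big(1-\frac{(4-g)^2}3\Big),\qquad N_{-1,-1}=\frac{1+3g+4g^2-9g^3+3g^4}{2g\kappa}.$$
* If $g>\frac12$, then $S_{-2}=-1$, $\nu_{-2}=1+\frac g2$ and $P_{-2}=\frac32$. Hence
$$T=-\xi_{-2}\Big(1-\frac{2\omega^2}3\Big),\qquad N_{-1,-1}=\frac{14-18g-g^2+3g^3}{4g\kappa}.$$

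Substituting these values in (13) gives $C_{\pm1,\pm1}=C_\pm$. So (14) is the expansion stated in Theorem C. Lemma 3 gives the endpoints $\delta_\pm$ and the sign of $B$. ∎
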